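# Vacuum Energy and String Tension of Charge $k$ Two-Dimensional QED Beyond the Variational Approximation, and the Anti D-String Near an O1⁻-plane

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study two-dimensional QED with $N$ flavours of massive charge $k$ fermions. For $N\ge3$, the small mass vacuum energy and string tension have been known only in a variational approximation. We bound the coefficient of the vacuum energy from both sides, in closed form and for every $N\ge2$. The ratio of the bounds tends to one at large $N$, and the variational value turns out to be too small by a factor proportional to $N$. We show that charges outside $k\mathbb Z$ are confined at $\theta=0$ for every positive mass. We find the exact large $N$ string tension at any ratio of the fermion and photon masses, and compute the first $1/N$ corrections.

We then apply the results to an anti D-string near an O1⁻-plane, where $k=2$ and $N=8$. The coefficient of its short distance potential lies between 0.79 and 0.89, whereas the published value is 0.47. We also show that the force is repulsive throughout the field theory regime.

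## 1 Introduction

A gauge theory on a brane gives non-perturbative information about string theory only as far as the gauge theory itself is under control. Even in two dimensions, that control is usually lost once the fermions are massive.

Armoni and Sugimoto [1] studied two-dimensional QED with $N\equiv N_f$ Dirac fermions of charge $k$. They showed that the massless theory has $k$ vacua, and used the splitting of these vacua by a mass $M$ to obtain the potential between an anti D-string and an O1⁻-plane. Define

$$
g=ke,\qquad \vartheta=\frac\theta k,\qquad m_h^2=\frac{Ng^2}{\pi},\qquad m=M^{\frac N{N+1}}m_h^{\frac1{N+1}},
\tag{1.1}
$$

and let $\bar\vartheta\in[-\pi,\pi)$ equal $\vartheta$ modulo $2\pi$. As $M/m_h\to0$, the energy density behaves as $\mathcal E=-A_N(\vartheta)m^2$. The exponents follow from scaling [2,3]. The coefficient used in [1] is

$$
A_N^{\rm var}(\vartheta)=\frac{N+1}{8\pi}\Big(2e^\gamma\cos\frac{\bar\vartheta}{N}\Big)^{\frac{2N}{N+1}} .
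\tag{1.2}
$$

It comes from a Gaussian trial state and reproduces the condensate of Hetrick, Hosotani and Iso [4,5].

For $N=2$ the low energy theory is integrable. Smilga found the exact coefficient [6], and that case is now understood in detail [7,8]. For general $N$ and $k$, the anomalies and the semiclassical theory on a small circle were analysed in [9]. For $N\ge3$ on the plane, we know of no controlled determination of the coefficient or of the small mass string tension.

In the first part of this paper we obtain three results.

1. With $\underline A_N$ given in closed form in (2.11), we show that for every $N\ge2$
$$
\underline A_N\le A_N(0)\le\Big(\frac N{N-1}\Big)^{\frac{N-1}{N+1}}\underline A_N .
\tag{1.3}
$$
Hence $A_N(0)\sim N^2/4\pi$, while (1.2) grows only linearly in $N$.

2. At $\theta=0$, the tension $\sigma(Q)$ of a string with flux $Q=1,\dots,k-1$ is strictly positive for all $N$, $e>0$ and $M>0$. As $N\to\infty$ at any fixed $M$ and $m_h$,
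$$
\sigma(Q)=\frac{\min(Q,k-Q)^2}{2}\Big(\frac1{e^2}+\frac{Nk^2}{6\pi M^2}\Big)^{-1}\big(1+o(1)\big).
\tag{1.4}
$$
One expects this form from vacuum polarization, as in the $CP^{N-1}$ model [10]. We derive it from matching upper and lower bounds, without assuming which saddle point dominates.

3. We compute the next order in $1/N$ at all couplings. In the small mass limit it gives
$$
4\pi A_N(0)=N^2+N+c_E+O(N^{-1}),\qquad
A_N(0)-A_N(\vartheta)=\frac{3\bar\vartheta^2}{4\pi N}\Big(1+\frac{c_\sigma}N+O(N^{-2})\Big),
\tag{1.5}
$$
where $c_E\simeq3.78$ and $c_\sigma\simeq1.87$ are explicit integrals.

The first two results rest on inequalities and are non-perturbative. The third is a calculation in $1/N$ perturbation theory. In the second part we work out the consequences for the O1⁻–anti D1 system.

Section 2 treats the gauge theory and section 3 the brane system. Section 4 lists what remains open. The inequalities and loop integrals are derived in the appendices.

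## 2 Vacuum Structure of Massive Charge $k$ Multi Flavour QED

### 2.1 Bosonization and correlation inequalities

Abelian bosonization [2] gives the Euclidean action

$$
S=\int d^2x\Big[\frac1{8\pi}\sum_{i=1}^N(\partial\phi_i)^2-2z\sum_{i=1}^N\cos\phi_i+\frac{g^2}{8\pi^2}(\Phi-\vartheta)^2\Big],\qquad \Phi=\sum_i\phi_i .
\tag{2.1}
$$

We regularize it on a lattice, in a large box with $\phi_i=0$ on the boundary. The coupling $z$ is $M$ times a positive constant that depends only on the cutoff.

The energy density $\mathcal E(\vartheta)=-\lim V^{-1}\log Z(\vartheta)$ is even in $\vartheta$. It is also $2\pi$ periodic, because $\phi_1\to\phi_1+2\pi$ shifts $\vartheta$ and otherwise changes only the boundary condition. The $Q$-string tension [1] is

$$
\sigma(Q)=\varepsilon\Big(\frac{\theta+2\pi Q}{k}\Big)-\varepsilon\Big(\frac\theta k\Big),\qquad \varepsilon(\vartheta)\equiv\mathcal E(\vartheta)-\mathcal E(0).
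\tag{2.2}
$$

The field strength $f=kF_{12}$ is restored by a Gaussian integral:

$$
Z(\vartheta)\propto\int\mathcal Df\,\exp\Big(-\int\frac{f^2}{2g^2}-NW[f]-i\vartheta\nu\Big),\qquad
e^{-W[f]}=\Big\langle e^{\frac i{2\pi}\int f\phi}\Big\rangle_1 .
\tag{2.3}
$$

Here $\nu=\int f/2\pi$, and $\langle\cdot\rangle_1$ refers to one flavour at $g=0$. By bosonization, $e^{-W}$ is the normalized determinant of a free Dirac fermion of mass $M$. On the plane, the quadratic part of $W$ is

$$
W_2[f]=\frac12\int\frac{d^2p}{(2\pi)^2}\frac{\Pi(p)}{\pi p^2}|f(p)|^2,\qquad
\Pi=1-\frac u{\sinh u},\qquad p^2=2M^2(\cosh u-1).
\tag{2.4}
$$

For slowly varying fields it reduces to $\int f^2/12\pi M^2$.

The lattice integral (2.1) belongs to the family

$$
Z_\alpha=\int d\phi\,\exp\Big[\sum_aJ_a\cos\big(\ell_a(\phi)-\alpha_a\big)-\frac12\sum_bJ_b\big(\ell_b(\phi)-\alpha_b\big)^2\Big],
\tag{2.5}
$$

where the $\ell$ are real linear forms and all $J\ge0$. We use three properties of this family, proved in Appendix A.

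- **(I1)** The ratio $Z_\alpha/Z_0$ does not increase when any $J$ is increased.
- **(I2)** At $\alpha=0$, $\langle\cos\ell(\phi)\rangle$ does not decrease when any $J$ is increased, for any linear form $\ell$.
- **(I3)** For integer $n$, $W[nf]\le n^2W[f]\le n^2W_2[f]$ and $\varepsilon(n\vartheta)\le n^2\varepsilon(\vartheta)$.

Property (I2) is Ginibre's inequality [11], applied to sine-Gordon theories in [12]. Property (I1) is of the Messager–Miracle-Sole–Pfister type [13]. Property (I3) adapts an argument of Regev and Stephens-Davidowitz [14].

These inequalities are exact on the lattice. In passing to the continuum we take for granted the following standard facts:

- bosonization, and the existence of the continuum and infinite volume limits;
- the finiteness of the one flavour massive model in a box [15];
- the exponential clustering of a free massive Dirac field;
- the exact sine-Gordon vacuum energy, quoted in (2.10).

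### 2.2 Chiral condensate and vacuum energy

Write $\phi_i=\xi_i+\Phi/N$ with $\sum_i\xi_i=0$. As $M/m_h\to0$ the heavy field $\Phi$ decouples, leaving the low energy theory of [1]:

$$
S=\int d^2x\sum_i\Big[\frac{(\partial\xi_i)^2}{8\pi}-2\zeta:\!\cos\Big(\xi_i+\frac\vartheta N\Big)\!:\Big],\qquad
\zeta=\frac M{2\pi}\Big(\frac{e^\gamma m_h}2\Big)^{1/N}.
\tag{2.6}
$$

The operators have dimension $\Delta=1-1/N$. They are normalized so that $\langle:\!\cos\xi_i(x)\!:\,:\!\cos\xi_i(0)\!:\rangle=\frac12|x|^{-2\Delta}$ at $\zeta=0$. Since $\Delta<1$, there are no further ultraviolet divergences. Dimensional analysis then gives

$$
\mathcal E=-A_N(\vartheta)m^2,\qquad M\langle\bar\psi_j\psi^j\rangle=-\frac{2N}{N+1}A_N(\vartheta)m^2 .
\tag{2.7}
$$

At $\zeta=0$ the fields are Gaussian with covariance $(\delta_{ij}-1/N)G$, where $G$ is the propagator of one free $\phi_i$. If only one cosine is kept, the theory is an ordinary sine-Gordon model with a perturbation of dimension $\Delta$. Call its normalized partition function $Z_{\rm SG}(\zeta)$. We compare (2.6) at $\vartheta=0$ with this model in two ways.

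*Lower bound on $Z$.* By (I2), $\langle:\!\cos\xi_i\!:\rangle$ can only decrease when the other $N-1$ cosines are switched off. Summing over $i$ and integrating gives $\partial_\zeta\log Z\ge N\partial_\zeta\log Z_{\rm SG}$. Therefore

$$
Z(\zeta)\ge Z_{\rm SG}(\zeta)^N .
\tag{2.8}
$$

*Upper bound on $Z$.* We use the Brascamp–Lieb inequality in the form of [16, Theorem 1(i)]. Let $X_1,\dots,X_N$ be centred, jointly Gaussian vectors whose block covariance matrix obeys $T\le p\,{\rm diag}(T_{11},\dots,T_{NN})$. Then, for non-negative functions $F_i$,

$$
\Big\langle\prod_iF_i(X_i)\Big\rangle\le\prod_i\big\langle F_i(X_i)^p\big\rangle^{1/p}.
$$

The matrix $\delta_{ij}-1/N$ is a projector with diagonal entries $1-1/N$. The hypothesis therefore holds for $X_i=\xi_i$ with $p=N/(N-1)$. Taking $F_i=\exp(2\zeta\int:\!\cos\xi_i\!:)$ gives

$$
Z(\zeta)\le Z_{\rm SG}(p\zeta)^{N/p}.
\tag{2.9}
$$

The sine-Gordon energy density is known exactly [17]. In terms of the soliton mass $M_s$ and $\rho=\Delta/(2-\Delta)$,

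$$
\mathcal E_{\rm SG}=-\frac{M_s^2}4\tan\frac{\pi\rho}2,\qquad
\zeta=\frac{\Gamma(\frac\Delta2)}{\pi\Gamma(1-\frac\Delta2)}\Big[\frac{\sqrt\pi\,\Gamma(\frac{1+\rho}2)}{2\Gamma(\frac\rho2)}M_s\Big]^{2-\Delta}.
\tag{2.10}
$$

Define $\underline A_N$ by $N\mathcal E_{\rm SG}(\zeta)=-\underline A_Nm^2$. Explicitly,

$$
\underline A_N=\frac N\pi\cot\frac\pi{N+1}\,
\Bigg[\frac{\Gamma\big(\frac{N-1}{2N+2}\big)}{\Gamma\big(\frac N{N+1}\big)}\Bigg]^2
\Bigg[\frac{\Gamma\big(\frac{N+1}{2N}\big)}{2\Gamma\big(\frac{N-1}{2N}\big)}\Bigg]^{\frac{2N}{N+1}}
\Big(\frac{e^\gamma}2\Big)^{\frac2{N+1}} .
\tag{2.11}
$$

Since $\mathcal E_{\rm SG}\propto\zeta^{2N/(N+1)}$, the inequalities (2.8) and (2.9) become (1.3). Some values are:

| $N$ | lower bound | upper bound | $A_N^{\rm var}(0)$ |
|---|---|---|---|
| 2 | 0.537 | 0.677 | 0.649 |
| 3 | 1.002 | 1.228 | 1.070 |
| 4 | 1.631 | 1.939 | 1.519 |
| 8 | 5.75 | 6.39 | 3.43 |

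For $N=2$ we have $\xi_2=-\xi_1$, so the upper bound is an equality and reproduces the exact result of [6]. The variational value is excluded already at $N=4$.

Expanding the gamma functions gives $\underline A_N=\frac{N(N+1)}{4\pi}\big(1+O(N^{-3})\big)$. The ratio of the two bounds tends to one, so

$$
\lim_{N\to\infty}\frac{A_N(0)}{N^2}=\frac1{4\pi},\qquad
\frac{A_N(0)}{A_N^{\rm var}(0)}\sim\frac N{2e^{2\gamma}} .
\tag{2.12}
$$

The extra factor of $N$ has a simple origin. As $\Delta\to1$, close pairs of mass insertions contribute over a range of order $N$ in the logarithm of their separation. A Gaussian trial state with a single mass misses these pairs.

For non-zero $\vartheta$, split the interaction as $\cos\frac{\bar\vartheta}N\cos\xi_i-\sin\frac{\bar\vartheta}N\sin\xi_i$. The second term averages to zero in the measure defined by the first, so Jensen's inequality applies. Combining it with (I1), we get

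$$
A_N(0)\cos^{\frac{2N}{N+1}}\frac{\bar\vartheta}N\;\le\;A_N(\vartheta)\;\le\;A_N(0).
\tag{2.13}
$$

The angular dependence in (1.2) is thus a one-sided bound. Section 2.4 shows that it is far from saturated at large $N$.

### 2.3 String tension

We now return to the full theory (2.1), with arbitrary $M/m_h$. By (I1), $\varepsilon(\vartheta)$ is non-decreasing in both $M$ and $e$. Comparing with $g=0$, and with all the fields frozen to zero, gives

$$
0\le\varepsilon(\vartheta)\le\frac{g^2\bar\vartheta^2}{8\pi^2}.
\tag{2.14}
$$

Also, (I3) gives $\sigma(Q)\le Q^2\sigma(1)$ at $\theta=0$.

Our aim is to show that, at fixed $M$ and $m_h$,

$$
\lim_{N\to\infty}N\varepsilon(\vartheta)=\frac{\bar\vartheta^2}{8\pi^2H_0},\qquad H_0\equiv\frac1{\pi m_h^2}+\frac1{6\pi M^2}.
\tag{2.15}
$$

With (2.2), this implies (1.4) and its analogue for every $\theta$. We bracket the theory between Neumann and Dirichlet problems, a method familiar from constructive field theory [18].

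#### 2.3.1 Lower bound and confinement

Divide the box into squares of side $L$ and make two changes to the action.

1. Switch off the gradient terms that join the squares to each other and to the outer boundary.
2. In each square, choose a function $\eta$ with $\int\eta=1$. Expand $\Phi-\vartheta$ in an orthonormal basis that contains $\eta/\|\eta\|$, and keep only that component in the last term of (2.1).

Both changes lower couplings of the form (2.5), so by (I1) they cannot raise $\varepsilon$. The squares are now independent and have Neumann boundary conditions.

The constant mode of each $\phi_i$ runs freely over the periods of the cosine. Summing over these periods turns the remaining gauge term into

$$
\sum_{j\in\mathbb Z}\exp\Big[-\frac{g^2\big(\int\eta\Phi+2\pi j-\vartheta\big)^2}{8\pi^2\|\eta\|^2}\Big]\;\propto\;\sum_{n\in\mathbb Z}e^{-2\pi^2n^2\|\eta\|^2/g^2}\,e^{in(\int\eta\Phi-\vartheta)} .
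$$

The flavours factorize for each $n$, and we obtain

$$
\varepsilon(\vartheta)\ge-\frac1{L^2}\log\frac{\sum_nw_n\cos n\vartheta}{\sum_nw_n},\qquad
w_n=e^{-2\pi^2n^2\|\eta\|^2/g^2}\,d_n^{\,N},\qquad
d_n=\big\langle e^{in\int\eta\phi}\big\rangle_{1,\rm Neu}.
\tag{2.16}
$$

Every term in the expansion of $d_n$ in powers of $z$ is non-negative, so $0\le d_n\le1$.

Take $\eta(x)=L^{-2}\eta_0(x/L)$, where $\eta_0$ is smooth and has compact support inside the unit square. Then $d_n$ is a free Dirac determinant in a background of $n$ flux quanta. The background is pure gauge within a distance of order $L$ from the edges. Because the fermion is massive, the edges affect $d_n$ only by an exponentially small amount. The derivative expansion then gives, at fixed $n$,

$$
-\log d_n=\frac{\pi n^2\|\eta_0\|^2}{3M^2L^2}+O(L^{-4}).
\tag{2.17}
$$

In particular $d_1>0$ for large $L$, and (2.16) implies

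$$
\varepsilon(\vartheta)>0\qquad\text{for all }\vartheta\notin2\pi\mathbb Z,\quad M>0,\quad e>0,\quad N\ge1 .
\tag{2.18}
$$

So at $\theta=0$ exactly one of the $k$ vacua has the lowest energy, and every $Q\notin k\mathbb Z$ is confined.

The same cutting applies to (2.6). There the constant modes force all flavours to carry the same net number $n$ of insertions of $e^{i\xi_i}$. This gives $Z=\sum_nZ_ne^{in\vartheta}$ in each square, with $Z_n>0$. Hence $A_N(\vartheta)<A_N(0)$ strictly for $\vartheta\notin2\pi\mathbb Z$.

To reach the large $N$ limit, let the squares grow with $N$ as $L^2=\tau N$. By (2.17),

$$
w_n\to e^{-n^2/2D},\qquad D=\frac{\tau}{4\pi^2H_0\|\eta_0\|^2}.
$$

The Maxwell factor in $w_n$ is summable and independent of $N$, so the limit may be taken inside the sums. Poisson resummation gives

$$
\liminf_{N\to\infty}N\varepsilon\ge-\frac1\tau\log\frac{\sum_je^{-D(\vartheta+2\pi j)^2/2}}{\sum_je^{-D(2\pi j)^2/2}}
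\;\xrightarrow[\tau\to\infty]{}\;\frac{\bar\vartheta^2}{8\pi^2H_0\|\eta_0\|^2}.
\tag{2.19}
$$

Letting $\eta_0$ approach the constant function gives the lower half of (2.15).

#### 2.3.2 Upper bound

Take $|\vartheta|\le\pi$, and now keep $L$ fixed as $N$ grows. Add a term $J\phi_i^2$ on the edges of the squares and send $J\to\infty$. By (I1) this cannot lower $\varepsilon$. The squares decouple with Dirichlet, or bag, boundary conditions, so

$$
\varepsilon(\vartheta)\le-\frac1{L^2}\log\langle\cos\vartheta\nu\rangle_{\rm Dir}.
\tag{2.20}
$$

The average is taken in one square, with the positive weight (2.3) at $\vartheta=0$.

Suppose first that $N$ is a perfect square, and put $f=\tilde f/\sqrt N$. The weight becomes $d\gamma(\tilde f)\,e^{U_N}$, where $d\gamma$ is the Gaussian measure with action

$$
\tfrac12(\tilde f,H\tilde f)=\int\frac{\tilde f^2}{2\pi m_h^2}+W_2[\tilde f],
\qquad\text{and}\qquad
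U_N=W_2[\tilde f]-NW[\tilde f/\sqrt N].
$$

The functional $U_N$ contains only fermion loops with four or more legs. It is ultraviolet finite, and it tends to zero at fixed $\tilde f$. By (I3), $0\le U_N\le U_1$.

The weight $d\gamma\,e^{U_1}$ defines the one flavour massive model in the square, so it is integrable and has a finite $\langle\nu^2\rangle$. Dominated convergence therefore gives

$$
N\langle\nu^2\rangle_{\rm Dir}\to\frac{(1,H^{-1}1)}{4\pi^2}.
$$

Acting on the constant function, $H1=H_0+r$, where $r$ decays exponentially away from the edges. Since $H\ge1/\pi m_h^2$,

$$
(1,H^{-1}1)=\frac{L^2}{H_0}-\frac{(1,r)}{H_0^2}+\frac{(r,H^{-1}r)}{H_0^2}=\frac{L^2}{H_0}+O(L).
$$

Now insert $\cos x\ge1-x^2/2$ in (2.20), and send $N\to\infty$ and then $L\to\infty$. The result is $\limsup N\varepsilon\le\vartheta^2/8\pi^2H_0$ along perfect squares.

For general $N$, let $N'=\lfloor\sqrt N\rfloor^2$. Freeze $N-N'$ of the fields to zero and increase $g$ so that $m_h$ is unchanged. By (I1), neither step lowers $\varepsilon$, and $N/N'\to1$. This completes the derivation of (2.15).

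### 2.4 $1/N$ corrections

We next expand (2.3) around a constant field $F$, as is done for the $CP^{N-1}$ model in [10,19]. Energies are measured from the massless theory. The effective action density is

$$
\Gamma(F)=\frac{F^2}{2g^2}+N\,w(F)+\frac12\int\frac{d^2p}{(2\pi)^2}\log\frac{p^2+m_h^2\Pi_F(p)}{p^2+m_h^2}+O(N^{-1}).
\tag{2.21}
$$

Here $w$ is the Euler–Heisenberg density of one flavour with cutoff $\Lambda$ (see [20]),

$$
w(F)=-\frac{M^2}{4\pi}\Big(\log\frac{\Lambda^2}{M^2}+1\Big)+\frac{F^2}{12\pi M^2}-\frac{F^4}{90\pi M^6}+\cdots,
$$

and $\Pi_F$ is the vacuum polarization in the background. With $s=p^2/M^2$, Appendix B gives

$$
\Pi_F=\Pi-\frac{F^2}{M^4}R(s)+O(F^4),\qquad
R(s)=\frac{2\big[s^3+10s^2-6s+12(2s+3)\Pi\big]}{3s(s+4)^3}.
\tag{2.22}
$$

#### 2.4.1 String tension

The energy is the stationary value of $\Gamma(F)+i\bar\vartheta F/2\pi$. The stationary point has $F=O(1/N)$, so to our accuracy $\varepsilon=\bar\vartheta^2/8\pi^2\Gamma''(0)$. Setting $\lambda=m_h^2/M^2$, we find

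$$
\varepsilon(\vartheta)=\frac{\bar\vartheta^2}{8\pi}\Big[\frac N{m_h^2}+\frac{N-B(\lambda)}{6M^2}\Big]^{-1}+O(N^{-3}),\qquad
B(\lambda)=\frac32\int_0^\infty\frac{R(s)\,ds}{\Pi+s/\lambda}.
\tag{2.23}
$$

This holds at any fixed coupling, and its leading term agrees with (2.15).

Since $R\simeq2/3s$ at large $s$, the strong coupling behaviour is $B=\log\lambda+c_\sigma+o(1)$, with

$$
c_\sigma=\int_0^\infty du\,\Big(3\sinh u\,\frac R\Pi-1\Big)\simeq1.87 .
\tag{2.24}
$$

The scaling law (2.7) requires $M^2$ to appear only through $m^2=M^2\lambda^{1/(N+1)}$. The logarithm in $B$ has exactly the coefficient needed for this, which checks the calculation. Absorbing it in $m^2$ gives the second formula in (1.5).

At large $N$, (1.2) therefore overestimates the small mass tension by the factor $2e^{2\gamma}/3\simeq2.11$. It also predicts $\varepsilon/|\mathcal E|\simeq\bar\vartheta^2/N^2$, whereas (1.5) gives $3\bar\vartheta^2/N^3$.

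The quartic term in $w$ contributes a relative correction $-6\bar\vartheta^2/5N^2$ to (1.5). We have not computed the other terms of that order.

#### 2.4.2 Vacuum energy

At $F=0$, the integral in (2.21) equals

$$
\frac{M^2}{4\pi}\int_0^\infty du\,\sinh u\,\log\Big(1-\frac u{\sinh u}\,\frac\lambda{s+\lambda}\Big),\qquad s=2\cosh u-2 .
$$

Let $\lambda\to\infty$. The linear term of the logarithm involves $\int_0^\infty u\,du\,\lambda/(s+\lambda)=\frac12\log^2\lambda+\pi^2/6+o(1)$. In the remainder we may replace $\lambda/(s+\lambda)$ by one. Thus

$$
-\frac{4\pi\mathcal E(0)}{M^2}=N\Big(\log\frac{\Lambda^2}{m_h^2}+\log\lambda+1\Big)+\frac12\log^2\lambda+\frac{\pi^2}6+c_E+O(N^{-1}),
\tag{2.25}
$$

$$
c_E=-\int_0^\infty du\,\Big[\sinh u\,\log\Big(1-\frac u{\sinh u}\Big)+u\Big]\simeq3.78 .
\tag{2.26}
$$

On the other hand, at fixed $N\ge3$ the small mass expansion begins with the scaling term and one analytic term:

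$$
-\frac{4\pi\mathcal E(0)}{M^2}=4\pi A_N(0)\,\lambda^{\frac1{N+1}}+b_N+o(1),\qquad
b_N=-N^2+N\log\frac{\Lambda^2}{m_h^2}+\frac{\pi^2}6+O(N^{-1}).
\tag{2.27}
$$

The coefficient $b_N$ is independent of $\vartheta$ and is computed in Appendix C.

Write $4\pi A_N(0)=a_2N^2+a_1N+a_0+\cdots$, expand (2.27) in $1/N$, and compare with (2.25).

- The $N\log\lambda$ term gives $a_2=1$.
- The absence of an $N^0\log\lambda$ term gives $a_1=1$.
- The $N^0$ constant gives $a_0=c_E$.

This is the first formula in (1.5). The $N^2$ terms then cancel and the $\log^2\lambda$ terms agree, as they must. The result also lies inside the independent bounds (1.3) at large $N$. For $N=8$ it gives $A_8(0)\simeq6.0$, near the middle of the allowed interval.

## 3 Application to string theory

### 3.1 O1⁻–anti D1 system

An anti D-string at distance $Y$ from an O1⁻-plane carries the theory of section 2 with [1]

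$$
k=2,\qquad N=8,\qquad e^2=\frac{g_s}{2\pi\alpha'},\qquad M=\frac Y{\pi\alpha'},\qquad \theta=0\ \text{or}\ \pi .
$$

As in [1], we treat the transverse scalars as constant backgrounds, and assume $g_s\ll1$ and $Y^2\ll\alpha'$. Up to a constant, the tension $T_{(Q,-1)}$ of the bound state with $Q$ fundamental strings is $\mathcal E(\theta/2+\pi Q)$. In these variables $\lambda=16g_s\alpha'/Y^2$.

### 3.2 $(Q,-1)$-strings and the short distance potential

As $Y\to0$, equation (2.7) gives

$$
T_{(Q,-1)}\simeq T_0-C_Q\frac{g_s}{\alpha'}\Big(\frac{Y^2}{g_s\alpha'}\Big)^{8/9},\qquad
C_Q=\frac{16^{1/9}}{\pi^2}A_8\Big(\frac\theta2+\pi Q\Big).
\tag{3.1}
$$

The bounds (1.3) and (2.13) yield:

| sector | bounds on $C_Q$ | value in [1] |
|---|---|---|
| $\theta=0$, $Q$ even | $0.79\le C_Q\le0.89$ | 0.47 |
| $\theta=0$, $Q$ odd | $0.68\le C_Q\le0.89$ | 0.41 |
| $\theta=\pi$ | $0.76\le C_Q\le0.89$ | 0.46 |

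The dependence on $g_s^{1/9}$ is unchanged. In every sector, however, the coefficient exceeds the earlier value by more than 65%.

At $\theta=0$, section 2.3.1 shows that $C_{\rm odd}<C_{\rm even}$. The expansion (1.5) estimates $C_{\rm even}\simeq0.83$ and $C_{\rm even}-C_{\rm odd}\simeq0.05$. The latter is only an estimate, since the omitted quartic term alone is about 20% at $N=8$.

The $b_N$ term in (2.27) adds to (3.1) a contribution proportional to $Y^2$. Its relative size is of order $(Y^2/g_s\alpha')^{1/9}\log(1/g_s)$, so the leading behaviour sets in slowly. This term cancels in the differences of tensions.

### 3.3 Intermediate distances

In [1] the force was found to be repulsive in the two limits $Y^2\ll g_s\alpha'$ and $Y^2\gg g_s\alpha'$. We can now connect them.

The energy $\mathcal E$ is concave in $M$, because $M$ enters the real action (2.1) linearly. It is also even in $M$, because $\phi_i\to\phi_i+\pi$ reverses $M$ and shifts $\vartheta$ by $8\pi$. A concave even function that decreases near the origin decreases for all positive arguments. Every $(Q,-1)$-string is therefore repelled throughout the field theory regime.

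At $\theta=0$, equations (2.14) and (2.18) give

$$
0<T_{(1,-1)}-T_{(0,-1)}\le\frac{g_s}{4\pi\alpha'}\qquad\text{for all }Y>0 .
\tag{3.2}
$$

The difference is non-decreasing in $Y$, and the upper limit is its flat space value. So the $(1,-1)$-string is never repelled more strongly than the bare anti D-string.

When $B(\lambda)$ is small compared with $N=8$, equation (2.23) describes the crossover:

$$
T_{(1,-1)}-T_{(0,-1)}\simeq\frac{g_s}{4\pi\alpha'}\Big[1+\frac\lambda6\Big(1-\frac{B(\lambda)}8\Big)\Big]^{-1}.
\tag{3.3}
$$

## 4 Summary and Discussion

We have replaced the variational treatment of massive charge $k$ QED by bounds and a controlled expansion. The small mass energy and condensate grow as $N^2$. The string tension at $\theta=0$ is positive for every mass, and it obeys the quadratic law (1.4) at large $N$. For the anti D-string, the bounds fix the short distance coefficient to about ten percent.

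Three problems remain. First, we have not found $A_N$ exactly for any finite $N\ge3$. Second, the bracketing argument for (2.15) keeps $m_h/M$ fixed. The large $N$ tension in the opposite order of limits, given in (1.5), rests on scaling and $1/N$ perturbation theory. Third, the Yukawa coupling on the anti D-string is of the order of $e$. Fluctuations of the transverse scalars, which are omitted here and in [1], may therefore matter at short distances.

## A Proof of the correlation inequalities

Let $\omega_\alpha$ be the integrand of (2.5). We first assume that the quadratic form is positive definite. The degenerate cases used in the text are limits of this case.

Take two copies of the field, $\phi=u-v$ and $\phi'=u+v$, with twists $\alpha$ and $\beta$. For each linear form put $U=\ell(u)-\frac{\alpha+\beta}2$ and $V=\ell(v)-\frac{\beta-\alpha}2$. Then $\ell(\phi)-\alpha=U-V$ and $\ell(\phi')-\beta=U+V$, so

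$$
\omega_\alpha(\phi)\,\omega_\beta(\phi')=e^{-\sum_bJ_b(U_b^2+V_b^2)}\,e^{2\sum_aJ_a\cos U_a\cos V_a}=\sum_{\bf n}G_{\bf n}^{\alpha+\beta}(u)\,G_{\bf n}^{\beta-\alpha}(v),
\tag{A.1}
$$

where

$$
G^\delta_{\bf n}(u)=e^{-\sum_bJ_b(\ell_b(u)-\delta_b/2)^2}\prod_a\sqrt{\frac{(2J_a)^{n_a}}{n_a!}}\,\cos^{n_a}\Big(\ell_a(u)-\frac{\delta_a}2\Big).
$$

For $\alpha=0$ the same function of $u$ and of $v$ appears in each term. The average of any product $O(u)O(v)$ with $O$ real is then a sum of squares.

*(I1).* The derivative of $\log(Z_0/Z_\beta)$ with respect to $J_a$ is the doubled average of

$$
\cos(U-V)-\cos(U+V)=2\sin U\sin V .
$$

The derivative with respect to $J_b$ is the doubled average of $2UV$. Both have the form $O(u)O(v)$, so both are non-negative.

*(I2).* At $\alpha=\beta=0$, the derivative of $\langle\cos\ell(\phi)\rangle$ with respect to any $J$ is half the average of one of these expressions multiplied by $2\sin\ell(u)\sin\ell(v)$. This product again has the form $O(u)O(v)$.

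*(I3).* For a linear form $\ell$, let $e^{-W[\ell]}=\langle e^{i\ell(\phi)}\rangle$. The functions $G_{\bf n}^0$ are even, so (A.1) gives

$$
e^{-W[\ell]-W[\ell']}=\sum_{\bf n}c_{\bf n}(\ell+\ell')\,c_{\bf n}(\ell-\ell'),\qquad c_{\bf n}(\ell)\propto\int du\,G^0_{\bf n}(u)\cos\ell(u).
$$

Setting $\ell'=0$ shows that $\sum_{\bf n}c_{\bf n}(\ell)^2=e^{-W[\ell]}$. The Cauchy–Schwarz inequality then yields

$$
W[\ell+\ell']+W[\ell-\ell']\le2W[\ell]+2W[\ell'] .
\tag{A.2}
$$

So the second differences of $W[nf]$ in $n$ are at most $2W[f]$, which gives $W[nf]\le n^2W[f]$. It follows that $W[f]\le n^2W[f/n]\to W_2[f]$.

The same argument with $c_{\bf n}(\delta)\propto\int G^\delta_{\bf n}$ proves (A.2) for $-\log(Z_\alpha/Z_0)$, and hence for $\varepsilon$.

## B Vacuum polarization in a constant field

In two dimensions the transverse polarization tensor is determined by its trace. The contraction $\gamma_\mu S\gamma_\mu$ keeps only the part of the fermion propagator that is diagonal in chirality. Up to a phase that cancels in the loop, this part is $M\,{\rm diag}(G_+,G_-)$, with

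$$
G_\pm(x)=\int_0^\infty\frac{F\,dt}{4\pi\sinh Ft}\exp\Big[-(M^2\pm F)t-\frac{Fx^2}4\coth Ft\Big].
$$

Including the anomaly term, $\Pi_F=1-4\pi M^2\int d^2x\,e^{ipx}G_+G_-$. Do the Gaussian integral over $x$ and write the two proper times as $T(1\pm v)/2$. This gives

$$
1-\Pi_F=M^2\int_0^\infty dT\,e^{-M^2T}\frac{FT}{\sinh FT}\int_0^1dv\,\cosh(FTv)\,\exp\Big[-p^2\,\frac{\cosh FT-\cosh FTv}{2F\sinh FT}\Big].
\tag{B.1}
$$

The right side equals one at $p=0$ for every $F$, as gauge invariance requires.

Put $y=(1-v^2)/4$. To order $F^2$, the integrand over $v$, including the prefactor $FT/\sinh FT$, is

$$
e^{-p^2Ty}\Big[1+F^2T^2\Big(\frac13-2y\Big)+\frac13F^2T^3p^2y^2\Big].
$$

Integrating over $T$, with $I_n=\int_0^1dv\,(1+ys)^{-n}$,

$$
R=\int_0^1dv\Big[\frac{\frac23-4y}{(1+ys)^3}+\frac{2y^2s}{(1+ys)^4}\Big]=\frac23I_3+\frac2s(I_4-I_2).
\tag{B.2}
$$

Integration by parts gives $n(s+4)I_{n+1}=2+(4n-2)I_n$, and $I_1=1-\Pi$. These relations reduce (B.2) to (2.22).

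As a check, $R\simeq2s/15$ at small $s$. This agrees with the relation $\Pi_F/p^2\to\pi w''(F)$ as $p\to0$.

## C The analytic term in the vacuum energy

For $N\ge3$, the massless theory (2.1) has

$$
\langle\bar\psi\psi(x)\,\bar\psi\psi(0)\rangle=\frac N{2\pi^2x^2}\,e^{\frac2N(K_0(m_hx)+t)},\qquad t=\log\frac{e^\gamma m_hx}2 .
$$

Second order perturbation theory in $M$ gives $b_N=2N\int_{t_0}^\infty dt\,e^{2(K_0+t)/N}$. The power divergence at large $x$ belongs to the non-analytic term in (2.27), and is dropped by analytic continuation, as usual in conformal perturbation theory [21].

Adding and subtracting $e^{2\max(t,0)/N}$ in the integrand, we find

$$
b_N=-2Nt_0-N^2+4\int_{-\infty}^\infty dt\,\big[K_0+\min(t,0)\big]+O(N^{-1}).
$$

The Mellin transform

$$
\int dt\,e^{\omega t}K_0=\frac{e^{\gamma\omega}\,\Gamma(1+\frac\omega2)^2}{\omega^2}=\frac1{\omega^2}+\frac{\pi^2}{24}+O(\omega)
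$$

shows that the remaining integral equals $\pi^2/24$. Setting $t_0=\log(m_h/\Lambda)$ gives (2.27). A different convention for the cutoff changes only a constant proportional to $N$, which was not used to fix $a_2$, $a_1$ or $a_0$.
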